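# The Cost of Approaching One Third: Scalable Asynchronous Multiparty Computation for Every t < n/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an asynchronous algorithm for secure multiparty computation (MPC) among $n$ players that tolerates any number $t<n/3$ of static Byzantine faults. It uses no setup and no cryptographic assumption. Write $n-3t=\epsilon n$. For a circuit with $m$ gates, each player sends
$$\tilde O\Big(\frac{m}{n-3t}+\sqrt n+\epsilon^{-c}\Big)$$
field elements, where $c$ is an absolute constant. Dani, King, Movahedi and Saia obtained $\tilde O(m/n+\sqrt n)$ for a fault fraction below $1/8$.

We also show that the term $m/(n-3t)$ is optimal up to logarithmic factors, for all $n/8\le t<n/3$. For shallow circuits over large fields, our upper and lower bounds on this term agree up to a constant factor.

## 1 Introduction

In a large network, a secure computation should become cheaper for each player as more players join. Dani, King, Movahedi and Saia [18] achieved this in the asynchronous model. Their algorithm evaluates a circuit with $m$ gates at a cost of $\tilde O(m/n+\sqrt n)$ per player, provided the fraction of bad players is bounded below $1/8$.

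Asynchronous MPC is feasible whenever $t<n/3$ [5]. Can the cost of [18] be kept throughout that range? We show that it cannot, and we determine how the cost per gate grows as $t$ approaches $n/3$. The answer depends on the *slack*
$$s=n-3t,\qquad \epsilon=s/n .$$
We do not treat $\epsilon$ as a constant. It may be as small as $1/n$.

**Model.** Every two players share a private, authenticated channel. A computationally unbounded adversary chooses up to $t$ *bad* players before the execution and controls them. The others are *good*. The adversary sees the endpoints and length of every message and may delay it for any finite time. We measure latency by taking the longest delay between good players as one time unit.

Messages carry labels. A player reads only messages whose sender and label it is waiting for, up to the expected length, and is not charged for the rest. Players keep responding after they have produced their output.

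**MPC Problem.** The function $f$ is given by an arithmetic circuit over a finite field $\mathbb F$, with fan-in and fan-out at most two. The circuit has depth $d$ and $m\ge n$ gates, counting inputs. Each player owns $O(m/n)$ inputs; in [18] each owns one.

In the ideal execution, the players send their inputs to a trusted party. The adversary picks a set $S$ of at least $n-t$ players whose inputs have been sent, and the other inputs are replaced by $0$. Each player learns the value of $f$, the size of $S$, and whether it belongs to $S$.

An algorithm *solves MPC with error $\delta$* if every adversary has a simulator in the ideal execution with the following property. On every input, the adversary's view and the good players' outputs are jointly within statistical distance $\delta$ of their ideal counterparts. In particular, all good players produce an output, except with probability $\delta$.

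**Quorum Formation.** Our algorithm first has all good players agree on a short random string. This string assigns the players to small groups, each with about its fair share of bad players.

### 1.1 Our Results

The notation $\tilde O$ hides factors polynomial in $\log(m|\mathbb F|)$. "With high probability" (w.h.p.) means with error $m^{-a}$, for any constant $a$ fixed in advance. Below, $c$ is an absolute constant and $c_0$ depends only on $a$.

**Theorem 1.** *For every $t<n/3$, Algorithm 1 solves MPC w.h.p., and:*

1. *each good player sends $\tilde O(m/s+\sqrt n+\epsilon^{-c})$ field elements;*
2. *each good player performs $\tilde O(\epsilon^{-c}m/n+\sqrt n)$ operations;*
3. *the latency is $O(d)+\tilde O(\epsilon^{-c})$.*

For shallow circuits, the leading term has no logarithmic factor.

**Theorem 2.** *If $t<n/3$ and $|\mathbb F|\ge m^{c_0}$, then MPC can be solved w.h.p. with each good player sending $O(m/s)+\tilde O(\sqrt n+d\,n^{1/4}\epsilon^{-c})$ field elements.*

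That leading term cannot be improved.

**Theorem 3.** *Let $n$ be large enough and $n/8\le t<n/3$. For every $\mathbb F$ and $m\ge n$, there is a circuit with $O(m)$ gates, depth $O(\log m)$ and one output for which the following holds. If an algorithm solves MPC with error $10^{-3}$, and no good player sends more than $\beta$ field elements, then*
$$\beta=\Omega\Big(\frac ms\cdot\frac{\log|\mathbb F|}{\log(m|\mathbb F|)}\Big).$$

So for $n/8\le t<n/3$, the worst-case communication per player is $\tilde\Theta(m/s)$ whenever $m/s\ge\sqrt n+\epsilon^{-c}$. The bound $\tilde O(m/n+\sqrt n)$ of [18] is achievable for all polynomial-size circuits if and only if $s\ge n/\operatorname{polylog} n$. When $n=3t+1$, it already fails for a linear-size circuit with at most two inputs per player.

We do not show that the additive term $\epsilon^{-c}$ is necessary. Small circuits with very small slack therefore remain open.

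Our result on quorum formation is the following.

**Theorem 4.** *For every $t<n/3$, all good players can agree w.h.p. on a uniformly random string of $\tilde O(1)$ bits. Each uses $\tilde O(\sqrt n+\epsilon^{-c})$ communication and computation, and the latency is $\tilde O(\epsilon^{-c})$.*

## 2 Related Work

Ben-Or, Canetti and Goldreich [4] gave perfectly secure asynchronous MPC for $t<n/4$. Ben-Or, Kelmer and Rabin [5] reached $t<n/3$ with statistical security. Total communication $O(n)$ per gate is now known in both settings: by Abraham et al. [1] for $t<n/4$, and by Goyal, Liu-Zhang and Song [22] together with Ji, Li and Song [26] for $t<n/3$. The latter result has an additive term of $O(n^{14})$.

These algorithms cost $O(m)$ per player on large circuits. Against a static adversary, the leading term of Theorem 2 equals this at $s=1$ and is smaller by a factor $s$ in general.

The quorum-based algorithm of [18] is our starting point. Its journal version [19] tolerates a $1/3-\epsilon$ fraction of bad players under synchrony, but keeps the threshold $1/8$ under asynchrony. In synchronous networks, slack has long been exploited through packed secret sharing [20,14,23]. We use the same encoding, and the method of [23] for collecting secrets from several sharings.

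**Agreement.** Tournaments over samplers are due to King, Saia, Sanwalani and Vee [29], and Kapron et al. [27] gave an asynchronous version. King, Lonargan, Saia and Trehan [28] build quorums under synchrony with $\tilde O(\sqrt n)$ bits per player. Gelles and Komargodski [21] obtain this bound with efficient computation, and prove it optimal in their model. Boyle, Cohen and Goel [7] go below it using setup and cryptography. Treating a committee as a virtual player goes back to Bracha [9]; see [30] for a recent asynchronous use.

**Lower Bounds.** Damgård, Larsen and Nielsen [15] proved that synchronous MPC with a bare honest majority can require $\Omega(n)$ communication per gate, and they also treat smaller thresholds. See [16] for related bounds. Theorem 3 adapts their argument, which is based on private information retrieval. We have to handle a single public output and a simulator that may discard good inputs.

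## 3 Preliminaries

Let $\mathbb K$ be the smallest extension of $\mathbb F$ with at least $m^{c_0}$ elements, and let $\kappa=\lceil\log_2|\mathbb K|\rceil$. We compute over $\mathbb K$. If $\mathbb K\ne\mathbb F$, we first apply $x\mapsto \mathrm{Tr}_{\mathbb K/\mathbb F}(\theta x)$ to every input, where $\theta$ has trace $1$. This map fixes $\mathbb F$, forces bad inputs into $\mathbb F$, and costs $O(\kappa)$ gates.

We write $\Lambda$ for any quantity bounded by a fixed polynomial in $\kappa/\epsilon$. The polynomial may change from line to line. There will be $\operatorname{poly}(m,\kappa)$ failure events, each of probability $\operatorname{poly}(m,\kappa)2^{-\Omega(\kappa)}$. We call such events *negligible*, and a large enough $c_0$ excludes them all w.h.p. A player abandons any subprotocol in which it exceeds its stated budget.

Groups of players are lists, and repetitions are allowed. A position in a list is a *seat*. A player acts separately, with independent randomness, in each of its seats.

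**Heavy-Weight MPC.** We use the following theorem of [5]; see [11,12] for composable treatments. Suppose at most $\tau<q/3$ of $q$ parties are bad. They can securely evaluate a randomized circuit with private outputs, on the inputs of an adversarially chosen set of at least $q-\tau$ parties. Missing inputs are marked as such. If all good parties start, they all finish. Security is statistical, with error $2^{-\kappa}$, and holds under concurrent composition.

For a circuit of size $z$ and depth $d'$, communication and computation are $z\operatorname{poly}(q,\kappa,\log z)$ and latency is $d'\operatorname{poly}(q,\kappa)$, except with probability $2^{-\kappa}$. We call this protocol HW-MPC.

**Reliable Broadcast.** When fewer than a third of the parties are bad, Bracha's protocol [8] delivers a good sender's message, and no other message in its name, to all good parties. If one good party accepts a message from any sender, all good parties accept the same message. The cost is polynomial and the latency is constant.

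**Samplers.** A *$\delta$-sampler* is a regular undirected multigraph with the following property. For every vertex set $W$, of density $\rho$, all but a $\delta$ fraction of the vertices have at most a $\rho+\delta$ fraction of their neighbors in $W$. By Chebyshev's inequality, it suffices that the nontrivial normalized eigenvalues have absolute value at most $\delta^{3/2}$. Powers of explicit expanders [24] therefore give $\delta$-samplers of every order, with a degree $\operatorname{poly}(1/\delta)$ that does not depend on the order.

**Decoding [4].** Suppose $N$ seats, at most $\tau$ of them bad, send a receiver their values of a polynomial of degree at most $r<N-2\tau$. The receiver waits for such a polynomial that agrees with $r+\tau+1$ received values. It eventually finds one, and that one is correct.

## 4 Technical Overview

**Two Sizes of Group.** A random *committee* of $N\approx\kappa/\epsilon^2$ seats has a bad fraction below $1/3-\Omega(\epsilon)$. One of its sharings can therefore hold $\Theta(\epsilon N)$ secrets. We perform every operation on such a sharing with $O(1)$ amortized elements per seat. This is $O(1/\epsilon)$ per gate in total, and hence $O(m/s)$ per player.

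Packing is efficient only on wide layers. For deep circuits, the committees only prepare authenticated shares for *quorums* of $O(\kappa)$ seats. More than a third of a quorum may be bad, but a good majority suffices to use these shares.

**Referees.** With HW-MPC, a committee can emulate a trusted party at overhead $\Lambda$. We call it a referee. On a batch of $M$ sharings the referee does only $\Lambda\sqrt M$ work, which is at most $M+\Lambda^2$.

**Late Seats.** The main difficulty is that a bad dealer may leave half of the good seats without shares. These seats must recover their shares from a set of holders of which almost half may lie. That is beyond unique decoding. We have the referee obtain a short, secretly keyed fingerprint of every recovery message before the dealing is accepted.

**Multiplication.** A product of two sharings needs a mask of twice the degree, and our sharing protocol does not support that degree. We let every ordered pair of seats try to produce multiplication triples with an unverified mask. All good pairs succeed. Only pairs of two bad seats leak, and they make up at most a quarter of the pairs that we use.

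## 5 Our Algorithm

**Algorithm 1 (Main).**

1. Agree on committees and quorums (Section 5.1).
2. Commit the inputs and fix $S$ (Sections 5.2 and 5.3).
3. Use the committees to evaluate a shallow preprocessing circuit (Sections 5.4 and 5.5).
4. Use the quorums to evaluate the circuit for $f$ and to distribute its output (Section 5.6).

### 5.1 Quorum Formation

Set
$$N=\lceil 200\kappa/\epsilon^2\rceil,\qquad \tau=\lfloor(1/3-\epsilon/6)N\rfloor,\qquad \ell=\lfloor\epsilon N/4\rfloor .$$
Then $N\ge3\tau+2\ell$ and $N/\ell=O(1/\epsilon)$.

A *seed* of $O(\kappa^2)$ bits specifies independent residues $u_1,\dots,u_{2\kappa+1}$ modulo $n$, and $2\kappa$-wise independent residues $u'_1,\dots,u'_N$. Each residue is an element of $GF(2^\kappa)$, read as an integer modulo $n$. The $u'_i$ are the values of a random polynomial of degree less than $2\kappa$. For each *site* $g\in\mathbb Z_n$, define
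$$\text{the quorum } Q_g=(g+u_i)_i,\qquad\text{the committee } \mathcal C_g=(g+u'_i)_i .$$
Under every seed, each player holds exactly $2\kappa+1$ quorum seats and $N$ committee seats.

Under a random seed, Hoeffding's inequality shows that w.h.p. every quorum has at most $\kappa$ bad seats. Also, a sum of $N$ indicators that are $2\kappa$-wise independent deviates from its mean by $A$ with probability at most $2(2\kappa N/A^2)^\kappa$ [3]. Taking $A=\epsilon N/7$ shows that w.h.p. every committee has at most $\tau$ bad seats.

We first give a seed to most players.

**Lemma 1.** *With cost and latency $\Lambda$, w.h.p. every member of a set $I$ of at least $0.6n$ good players adopts the same uniform seed $\sigma$. Up to negligible error, $I$ and $\sigma$ may be regarded as sampled independently before the execution.*

*Proof.* Let $n'=2^H\in(n/2,n]$, and put
$$\delta=\epsilon/100,\qquad \eta=\frac{\delta}{100(H+1)},\qquad \gamma=\delta\eta/8.$$
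For $0\le x<n'$, *group* $x$ is the neighbor list of $x$ in a $\gamma$-sampler on the players. A group is *sound* if its bad fraction is at most $t/n+\gamma$. At most $2\gamma n'$ groups are unsound. A seat *hears* a value from a group when more than half of that group's seats send it.

For $0\le j\le H$, partition the groups into *blocks* of $2^j$ consecutive groups. For $j\ge1$, block number $i$ of level $j$ has $b$ *sources*. They are the neighbors of vertex $i$ in a $(\delta/4)$-sampler on the blocks of level $j-1$. By repeating edges, we arrange that $\kappa/\delta\le b\le\Lambda$.

Each block generates a random *value*. The value of the top block is $\sigma$. The value of any other block names, for each of its occurrences as a source of a block $P$, an independent uniform group in $P$. Thus $P$ is assigned $b$ *delegates* $w_1,\dots,w_b$.

A block of level $0$ generates its value by HW-MPC. A block $P$ of level $j\ge1$ proceeds as follows.

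1. For each source $B$, the group at position $x$ of $P$ listens to the neighbors of position $x\bmod 2^{j-1}$ in an $(\eta/2b)$-sampler on $B$. Its seats adopt a value heard from more than half of those neighbors.
2. The seats of all $b$ delegates jointly generate the value of $P$ by HW-MPC.
3. Delegate $w_i$ sends the result down a binary tree. Node $z$ of this tree, in heap order starting from $0$, is the group $w_i+z$, taken cyclically in $P$.
4. A seat adopts a value that reaches it along more than $b/2$ trees.

Call a block *healthy* if at most an $\eta/2$ fraction of its groups are unsound and at most $2\delta b$ of its sources are unhealthy. By induction, at most a $\delta$ fraction of each level is unhealthy. Indeed, Markov's inequality bounds the fraction violating the first condition by $4\gamma/\eta=\delta/2$. The sampler bounds the fraction violating the second by $\delta/2$. In particular, the top block is healthy.

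We prove two claims by induction for every healthy block $P$. First, its run of HW-MPC can be replaced by an ideal uniform value sampled in advance. Second, there is a set $I_P$ of sound groups, of density at least $0.97$ in $P$, whose good seats all adopt that value. The set $I_P$ depends only on the bad set and the ideal values of lower levels. Both claims hold at level $0$.

At level $j$, call a group of $P$ *ready* if it is sound and, for every healthy source $B$, most of its neighbors in step 1 lie in $I_B$. At most an $\eta/2+b\cdot\eta/2b=\eta$ fraction of the groups are not ready. Ready groups learn the delegates named by all healthy sources. Readiness depends only on values of levels below $j-1$, so those delegates are independent of it.

Say that tree $i$ *reaches* a group if every group on the path to it, including both ends, is ready. Call $i$ *proper* if its source is healthy and its tree reaches at least $99\%$ of $P$. For a healthy source, each tree node is a uniform group of $P$. The expected fraction not reached is therefore at most $(H+1)\eta=\delta/100$, and $i$ is improper with probability at most $\delta$. Given the lower levels, these events are independent. By a Chernoff bound, w.h.p. at least $(1-4\delta)b$ indices are proper.

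The good seats of proper delegates all learn each other's identities. Hand every other seat of step 2 to the adversary, together with any role that a player takes on by mistake. This covers inconsistent beliefs about the other delegates, and messages that are withheld because an address is unknown. The resulting bad fraction is at most $t/n+\gamma+4\delta<1/3$, and the bad seats are fixed by the lower levels. The security of HW-MPC gives the first claim.

Let $I_P$ consist of the groups reached by more than $b/2$ proper trees. Their good seats adopt the correct value. Any other group is missed by at least $0.46b$ proper trees, so the other groups have density at most $0.01/0.46<0.03$. This gives the second claim.

Finally, player $p$ adopts the top value that it hears from group $p\bmod n'$. At least $2n/3-0.06n'\ge0.6n$ good players listen to a group in $I_{\rm top}$. They form $I$. Each player holds $\Lambda$ seats, and each level costs $\Lambda$ per seat. ∎

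The players do not know whether they belong to $I$, so we call the adopted seeds *tentative*. Divide the players into at most $\lceil\sqrt n\rceil$ classes of size at most $\lceil\sqrt n\rceil$. Under a given seed, the *managers* of class $g$ are the seats of $Q_g$.

**Algorithm 2 (Confirm-Seed).**

1. Each player sends its tentative seed to $\kappa\lceil\sqrt n\rceil$ random players. It reads one *candidate* seed from each member of an independent random set of the same size.
2. For each candidate, and each of its own managers under that candidate, player $p$ draws a fresh list of $\kappa$ independent uniform players. It sends the list to that manager, labeled by the candidate.
3. A player that is a manager under its own tentative seed reads one list with that label from each member $p$ of the class. It sends the name $p$ to every player on the list to whom this manager seat has not written before.
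4. Each player reads one name from every manager seat under its own tentative seed. It sends that seed to the named player.
5. Player $p$ outputs a seed once more than half the entries of one of its lists have sent it that seed.

*Proof of Theorem 4.* If $\kappa>\sqrt n/200$, the players can afford to exchange all tentative seeds and wait for a majority. Otherwise they run Algorithm 2. Each step costs $\tilde O(\sqrt n)$ per player, whatever its tentative seed.

W.h.p. most entries of every list drawn by a good player lie in $I$. So no good player outputs a seed other than $\sigma$.

Now fix a good player $p$. W.h.p. it listens in step 1 to $\Omega(\kappa\sqrt n)$ members of $I$. Each of them independently chooses $p$ with probability at least $\kappa/\sqrt n$, so $\sigma$ becomes a candidate w.h.p. Since $\sigma$ is independent of $I$, w.h.p. some manager of $p$ under $\sigma$ lies in $I$.

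This manager writes to at most $\kappa\lceil\sqrt n\rceil\le0.01n$ players. For the analysis, suppress the output of $p$ until its list has been read. This changes nothing before $p$ outputs. The list is then independent of the set of players to whom the manager has already written, because the channel is private. W.h.p. most of its entries lie in $I$ and outside that set. Those players send $\sigma$ to $p$. The added latency is constant.

The same proof works for any seed length $\tilde O(1)$. ∎

### 5.2 Referees

A *referee* is a trusted, randomized, message-driven program. It receives and sends at most $\Lambda$ messages. Each has a prescribed length and a prescribed other endpoint, which is a player or another referee. The referee has *size* $z$ if its transition function, acting on its whole state and all its messages, has a circuit of size $z$ and depth $\Lambda$.

**Lemma 2.** *A committee can securely emulate a referee of size $z$. The cost is $\Lambda z$ for each seat and each correspondent, and each message is handled within time $\Lambda$.*

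*Proof.* We use the robust sharing of Rabin and Ben-Or [31], with one extra degree. A field element is Shamir-shared with degree $\tau+1$. For all seats $i,j$, seat $j$ gets a fresh random affine function as a key, and seat $i$ gets its value at $i$'s share as a tag. A seat's *piece* consists of its share, tags and keys. Longer messages are shared element by element.

A decoder keeps a share if it verifies under $\tau+1$ of the keys present. It interpolates once it has kept $\tau+2$ shares. For a correctly generated sharing:

- the bad pieces are independent of the message;
- the pieces of any $\tau+2$ good seats suffice to decode;
- an altered share or tag passes a good key with probability at most $1/|\mathbb K|$;
- a good share passes an altered key with probability at most $1/|\mathbb K|$.

The last point holds because, with the extra degree, each good share is uniform given the message and the bad pieces. So up to negligible error the decoded message is correct, and whether decoding succeeds is independent of the message.

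The referee's state is kept robustly shared. To send it a message, a player robustly shares the message among the seats. A seat that receives its piece announces this by reliable broadcast. At most one announcement is accepted per seat and message.

A seat starts *evaluation* $j$ once it has finished evaluation $j-1$ and accepted $j$ announcements. An evaluation is a run of HW-MPC on the seats' current pieces. It decodes the state, processes every unprocessed message that decodes, and outputs fresh robust sharings of the new state and of the outgoing messages. The seats forward their pieces of each outgoing message to its recipient. If the recipient is another referee, the evaluation first shares the message for that referee's committee and treats each piece as an outgoing message.

Every evaluation uses the inputs of at least $N-2\tau\ge\tau+2$ good seats, so the state is preserved. By reliable broadcast, if one good seat starts an evaluation then all do.

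Consider a message from a good sender, and the moment when the last good seat receives its piece. Let $j$ be the largest number of announcements that a good seat has accepted by then. A new announcement follows, so evaluation $j+1$ takes place. Every good seat enters it with its piece, so the message is processed. There are at most $\Lambda$ evaluations in all, which gives the cost and time bounds.

A simulator gives the adversary random pieces. From the inputs to each ideal run of HW-MPC, it determines which messages decode and extracts those of bad senders. When the referee writes to a bad player, the simulator completes the bad pieces to a sharing of that message. ∎

From now on referees are ideal. In the analysis we hand further seats to the adversary, so that each committee has exactly $\tau$ bad seats and each quorum exactly $\kappa$. A seat has no input of its own, so this only strengthens the adversary.

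### 5.3 Input Commitment

Identify the seats of a committee with distinct points of $\mathbb K$, and fix further distinct points $e_1,\dots,e_\ell$. Put
$$D=\tau+\ell-1,\qquad R=N-2\tau\ge N/3.$$
A *sharing* is a polynomial $F$ of degree at most $D$ such that every good seat $i$ eventually holds $F(i)$. Its *secret in slot $h$* is $F(e_h)$. A sharing is determined by its secrets and its bad shares, and these are independent when the sharing is uniform.

A *wide sharing* is defined in the same way, with degree at most $D+\ell$. Since $D+\ell<N-2\tau$, both kinds can be decoded.

A dealer, who may be any player, wants to distribute $M$ sharings. Let $w=\lceil\sqrt{M/R}\rceil$. After padding, arrange the sharings as $R$ polynomials $F_1,\dots,F_R$ whose coefficients are $w\times w$ matrices. Fix distinct points $y_1,\dots,y_R$ that are not seats. Like [26], we combine an asymmetric bivariate polynomial with short authentication tags computed from products of sharings.

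**Algorithm 3 (Commit).**

1. *Deal.* The dealer picks a uniform matrix polynomial $G(X,Y)$, of degree at most $D$ in $X$ and less than $N-\tau$ in $Y$, subject to $G(X,y_r)=F_r(X)$ for all $r$. It sends $G(a,Y)$ to seat $a$. Let $g_a(Y)$ be what seat $a$ receives.
2. *Keys.* For every $h=(i,j,b)$, where $i,j$ are seats and $b\in\{1,2\}$, the referee picks a uniform polynomial $\mu_h(X)$ of degree at most $\tau$ with coefficients in $\mathbb K^w$. It gives the *key share* $\mu_h(a)$ to every seat $a\ne i$. It also gives each seat $N^2$ uniform *pads* in $\mathbb K^w$.
3. *Report.* In one message, seat $a$ sends the referee $g_a(Y)v$ for every vector $v$ that it was given.
4. *Test.* Each arriving report starts a new test, and tests run concurrently. Let $P$ be the set of seats that have reported.
   - For each $a\in P$, the referee forms $N$ queries $q=\nu+\sum_h c_h\mu_h(a)$. The sum ranges over the key shares of $a$. Each query uses an unused pad $\nu$ of $a$ and fresh uniform scalars $c_h$.
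   - It sends all these queries to the dealer and the seats.
   - The dealer answers $q$ with $A_q=G(X,Y)q$, which must obey the degree bounds. Seat $a$ answers with $g_a(Y)q$.
   - Seat $a\in P$ *passes* if two conditions hold. Its answer to every query $q$ equals $A_q(a,Y)$. For each of its own $N$ queries, the corresponding linear combination of its report also equals $A_q(a,Y)$.
5. *Accept.* The referee accepts once a set $L$ of $N-\tau$ seats pass the same test. For each $h=(i,j,b)$, it interpolates $G(X,j)\mu_h(X)$ from the reports of $L\setminus\{i\}$. It sends the *key* $\mu_h(i)$ and the *fingerprint* $G(i,j)\mu_h(i)$ to $j$ if $b=1$, and to $i$ if $b=2$.
6. *Complete.* A seat $i$ that has received $g_i$ sends $g_i(j)$ to every seat $j$. Seat $j$ waits for $D+1$ matrices that match their fingerprints with $b=1$. It interpolates $G(X,j)$ and sends $G(i,j)$ to every $i$. Seat $i$ waits for $N-\tau$ matrices that match their fingerprints with $b=2$. It interpolates $G(i,Y)$ and outputs the values $G(i,y_r)$.

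**Lemma 3.** *Up to negligible error, Commit has the following properties.*

1. *If the referee accepts, then $M$ polynomials of degree at most $D$ are fixed at that moment, and every good seat obtains its shares of them. For a bad dealer, they can be computed from its messages and $L$.*
2. *A good dealer is accepted with its own sharings, and the adversary learns only the bad shares.*
3. *Each seat sends $O(M)+\Lambda$ elements and the dealer sends $O(NM)+\Lambda$. Computation is $\Lambda M$ and latency is $\Lambda$.*

*Proof.* Fix a test and a set $L\subseteq P$ of size $N-\tau$. When the test starts, the reports of $L$ and the polynomials $g_a$ of its good members are already fixed. There are at least $N-2\tau\ge D+1$ good members. Interpolate a polynomial $G_L$ from the first $D+1$ of them. If all of $L$ passes, then $A_q=G_Lq$ for every query $q$.

Suppose some good $a\in L$ has $g_a\ne G_L(a,Y)$. Its unused pads are hidden from the adversary, so its $N$ queries are uniform and independent of this difference. All of them annihilate the difference with probability at most $|\mathbb K|^{-N}$.

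Suppose instead that some $a\in L$ reported a value other than $G_L(a,Y)\mu_h(a)$ for a key share. Each of its $N$ queries then imposes a nontrivial affine equation on fresh scalars $c_h$. All these equations hold with probability at most $|\mathbb K|^{-N}$.

Take a union bound over the $N$ tests, the at most $2^N$ sets $L$, and their members. Up to negligible error, at acceptance the good members of $L$ hold $G_L(a,Y)$, and all members of $L$ have reported correctly on their key shares. Write $G=G_L$. The polynomial $G(X,j)\mu_h(X)$ has degree at most $D+\tau=2\tau+\ell-1$, while $|L\setminus\{i\}|\ge2\tau+2\ell-1$. So all fingerprints are correct.

Consider a key $\mu_h(i)$ sent to a good seat. The adversary holds at most $\tau$ values of $\mu_h$, none of them at $i$. The queries hide the good seats' key shares under one-time pads. Whether a good seat passes depends only on $g_a$, the queries and the dealer's answers. The key is therefore uniform given the adversary's view. It is used for a single check, which a wrong matrix passes with probability at most $1/|\mathbb K|$.

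In step 6, the good members of $L$ supply $D+1$ correct matrices to each good seat. Then the $N-\tau$ good seats supply enough matrices for the second interpolation. This proves part 1.

If the dealer is good, all good seats pass the test started by the last good report, and $G_L$ is the dealer's polynomial. Everything the adversary sees is a function of $G(i,Y)$ and $G(X,i)$ for bad $i$, and of independent randomness. Since $R+\tau=N-\tau$, the $\tau$ polynomials $G(X,i)$ are uniform and independent of the $F_r$. Together with the bad shares $F_r(i)$, they determine $G(i,Y)$ for bad $i$. This proves part 2.

The referee only handles $\Lambda$ vectors of length $w$, so its size is $\Lambda w$. Apart from traffic for the referee, a seat sends $O(Nw^2)=O(M+N)$ elements and the dealer sends $O(N^2w^2)$. Lemma 2 and the inequality $\Lambda w\le w^2+\Lambda^2$ give part 3. ∎

The same bounds hold when one referee runs $\Lambda$ instances of Commit, possibly for different committees. After accepting, a referee can *inspect* a linear combination of committed sharings. It names the combination, and decodes the seats' replies privately.

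**Threshold Counting.** Player $p$ places its inputs in $O(m/(n\ell))+1$ otherwise random sharings and commits them to $\mathcal C_p$. The referee raises a *flag* when it accepts. As in [18], we must detect that $n-t$ flags have been raised. We use deterministic threshold monitoring in the style of [13].

Make these $n$ referees the leaves of a binary tree of referees, with height $H'=\lceil\log_2n\rceil$ and $O(1)$ nodes per committee. In phase $j$, the root polls all leaves through the tree. Each leaf records its current flag, and the root obtains the sum $n_j$ of the recorded flags.

If $n_j\ge n-t$, then $S$ is the set of leaves that recorded a raised flag. The root announces this down the tree, and leaf $p$ tells player $p$ and $\mathcal C_p$ the size of $S$ and whether $p\in S$. If $p\notin S$, the committee uses zero sharings for its inputs.

Otherwise, each leaf that recorded no flag reports $1$ when its flag rises. An inner node adds the largest phase-$j$ reports of its children. It reports the sum whenever this exceeds $1+1/H'$ times its previous report, which is initially $0$. The root starts phase $j+1$ when its sum reaches $(n-t-n_j)/3$.

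At least $n-t-n_j$ further flags eventually rise, and $(1+1/H')^{H'}<3$, so the next phase does start. Its poll counts every flag already reported, so the deficit shrinks to at most $2/3$ of its value. There are $O(\log n)$ phases, with $O(\log^2n)$ messages per node in each. The cost and latency are $\Lambda$.

### 5.4 Masks and Multiplication Triples

Call sharings *fresh* if the adversary's view determines their bad shares and, given that view, their secrets are uniform subject to any stated relations.

A *link* $(g,g',r)$ consists of two sites and a cyclic shift $r$ of the slots. A *mask* for this link consists of fresh sharings $\rho_0,\rho_1$ in $\mathcal C_g$ and $\rho'$ in $\mathcal C_{g'}$, where the secrets of $\rho'$ are those of $\rho_0$ shifted by $r$.

**Lemma 4.** *Given $M$ wide sharings in $\mathcal C_g$, we can transfer them along a link, producing sharings of the shifted secrets in $\mathcal C_{g'}$. Each seat sends $O(M)+\Lambda$ elements. After preparation in time $\Lambda$, the latency is $O(1)$. The adversary's view, including the new bad shares, can be simulated from the old bad shares.*

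*Proof.* We use the batching methods of Damgård and Nielsen [17].

*Preparation.* Every seat of $\mathcal C_g$ commits to $\lceil M/R\rceil$ random masks, with one referee for all of them. Once a dealer's commitments are accepted, the referee picks a uniform $y$. It inspects the combination of the dealer's masks with coefficients $1,y,y^2,\dots$, and approves if the required relation holds. An incorrect batch is approved with negligible probability, and a good dealer is always approved.

The referee announces the first $N-\tau$ approved dealers. The seats apply an $R\times(N-\tau)$ Vandermonde matrix to these dealers' masks. At least $R$ of the dealers are good, and any $R$ columns are independent. The result is at least $M$ fresh masks.

*Opening.* To *open* a wide sharing $P$ along the link is to give each seat of $\mathcal C_{g'}$ its value of $\bar P$. Here $\bar P$ is the polynomial of degree less than $\ell$ whose secrets are the shifted secrets of $P$. The map $P\mapsto\bar P$ is linear.

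Take $R$ wide sharings at a time and form $\sum_{k<R}P_k(X)Y^k$. Seat $i$ of $\mathcal C_g$ sends its value at $(i,j)$ to seat $j$. Seat $j$ decodes in $X$, applies the linear map, and sends $\sum_k\bar P_k(i')j^k$ to each seat $i'$ of $\mathcal C_{g'}$. That seat decodes in $Y$. The amortized cost is $O(1)$ elements per seat and sharing. We regard the opened polynomials as known to the adversary.

*Transfer.* Let $E(X)=\prod_h(X-e_h)$. To transfer $P$, open $P+\rho_0+E\rho_1$, and subtract $\rho'$ from the result. This gives the required secrets.

Let $V(X)=\prod_{i\text{ bad}}(X-i)$. Given the bad shares, $\rho_0+E\rho_1$ is a known polynomial plus $V\cdot(u_0+Eu_1)$, where $u_0,u_1$ are uniform of degree less than $\ell$. Now $u_0+Eu_1$ is uniform of degree less than $2\ell$. So the opened polynomial is uniform among wide sharings with the given bad shares. ∎

A transfer along $(g,g,0)$ reduces the degree. The sharings $\rho_0$ of unused masks also supply random secrets.

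A *triple* consists of sharings $(a,b,c)$ with $c(e_h)=a(e_h)b(e_h)$ for all $h$. Following Beaver [2], we multiply sharings $x$ and $y$ slot by slot as follows. Open $x-a$ and $y-b$ within the committee, obtaining $\bar x$ and $\bar y$. Then reduce the degree of the wide sharing $c+\bar xb+\bar ya+\bar x\bar y$. If the triple is fresh, all opened polynomials are uniform given their bad shares.

To generate $M$ triples, let $B=\lceil9M/N^2\rceil$ and fix distinct points $\xi_1,\dots,\xi_B$. Every ordered pair $(u,v)$ of seats, including $u=v$, runs the following. Degrees are stated in $(X,Y)$. Committing to a bivariate polynomial means committing to its coefficients as a polynomial in $Y$.

**Algorithm 4 (Pair-Triples).**

1. Seat $u$ commits to uniform $a_u,b_u$ of degree at most $(D,B)$, and $v$ commits to $a_v,b_v$ in the same way. Put $a=a_u+a_v$ and $b=b_u+b_v$.
2. Seat $u$ picks a uniform $r$ of degree at most $(2D,2B)$ and sends $r(i,Y)$ to each seat $i$. It picks a uniform $y\notin\{\xi_1,\dots,\xi_B\}$, and sends $y$, $a_u(X,y)$, $b_u(X,y)$ and $r(X,y)$ to $v$. Seat $v$ stops if $y$ is one of the $\xi_k$.
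3. Seat $i$ sends $z_i(Y)=a(i,Y)b(i,Y)+r(i,Y)$ to $v$. Seat $v$ keeps $z_i$ if it has degree at most $2B$ and $z_i(y)$ is the value predicted by step 2. From $2D+1$ kept polynomials it interpolates $z(X,Y)$.
4. Seats $u$ and $v$ commit to $c_u$ and $c_v$ of degree at most $(D,2B)$. These are uniform subject to $c_u(e_h,Y)=-r(e_h,Y)$ and $c_v(e_h,Y)=z(e_h,Y)$ for all $h$. Put $c=c_u+c_v$.
5. After accepting all these commitments, the referee picks a uniform $y^*$ and inspects $a,b,c$ at $Y=y^*$. It approves if $c=ab$ at every point $(e_h,y^*)$.

The pair's $B$ triples are the restrictions of $(a,b,c)$ to $Y=\xi_1,\dots,\xi_B$.

**Lemma 5.** *A committee can generate $M$ fresh triples in time $\Lambda$, with each seat sending $O(M)+\Lambda$ elements.*

*Proof.* If $c(e_h,Y)\ne a(e_h,Y)b(e_h,Y)$ for some $h$, approval has probability at most $2B/|\mathbb K|$. So approved triples are correct.

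If $u$ and $v$ are both good, then $y$ is hidden from the adversary, and a wrong $z_i$ is kept with negligible probability. There are $N-\tau\ge2D+1$ good seats, so the pair is approved.

We claim that the triples are fresh if at least one of $u,v$ is good. Give the adversary $y$, and the restrictions to $Y=y$ of the good member's polynomials from step 1. These and the bad shares leave the values at the points $(e_h,\xi_k)$ uniform. The reason is that the bad seats and the $e_h$ are $D+1$ distinct points, while $y$ and the $\xi_k$ are $B+1$ distinct points. The bad shares of a good member's polynomial in step 4 are independent and uniform. It remains to account for steps 2, 3 and 5.

- *Suppose $u$ is good.* Then $ab+r$ is uniform and independent of $a$ and $b$, so we may reveal it. With what the adversary already has, it determines $r(X,y)$, the polynomials $r(i,Y)$ for bad $i$, and all good $z_i$. It also determines $c-ab=c_v-(ab+r)$ at $X=e_h$.
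- *Suppose $u$ is bad and $v$ is good.* For every $i$, the adversary knows $z_i-a(i,Y)b(i,Y)$. For good $i$, this is simply what $u$ sent. It can therefore compute which $z_i$ are kept. Since $ab$ has degree at most $2D$ in $X$, it can compute $z-ab$, and hence $c-ab$ at $X=e_h$.

In both cases, neither the outcome nor the timing reveals anything further. This proves the claim.

The referee announces the first $J=(N-\tau)^2$ approved pairs. At most $\tau^2\le J/4$ of them consist of two bad seats. We now apply the triple extraction of Choudhury, Hirt and Patra [10] in every slot.

Take one triple $(a_j,b_j,c_j)$ from each announced pair, and identify the indices $j$ with distinct points of $\mathbb K$. Let $k=\lfloor(J-1)/2\rfloor$. Let $A$ and $A'$ be the polynomials of degree at most $k$ in the index that pass through the first $k+1$ of the $a_j$ and of the $b_j$, respectively. For each of the next $k$ indices $j$, use triple $j$ to compute $A(j)A'(j)$. The seats now hold sharings of $AA'$ at $2k+1$ points. Locally, they evaluate $(A,A',AA')$ at $k+1-\tau^2$ new points.

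The values opened with a fresh triple are uniform. Each other triple fixes or reveals $A$ and $A'$ at one point at most. So the values at the new points are uniform, and the new triples are fresh. There are at least $J/4\ge N^2/9$ of them, and $B$ repetitions give $M$.

Each seat takes part in $N^2$ pairs at cost $O(B)+\Lambda$ each. It plays $u$ or $v$ at most $2N$ times, at cost $O(NB)+\Lambda$ each. Extraction takes $O(N^2B)$ multiplications. The total is $O(M)+\Lambda$. ∎

With fast polynomial arithmetic, the computation in Lemmas 4 and 5 is $\Lambda M$ per seat.

### 5.5 Evaluating a Shallow Circuit

**Lemma 6.** *Consider a circuit over $\mathbb K$ with $m\ge n$ gates and depth $d$. It may have random gates, and each output is addressed to one player. Suppose each player has $O(m/n)$ inputs and outputs. Given the seed, the circuit can be securely evaluated with $O(m/s)+\Lambda dn^{1/4}$ elements and $\Lambda(m/n+dn^{1/4})$ operations per player, and with latency $O(d)+\Lambda$.*

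*Proof.* Insert a copy gate after each input and before each output. Divide the gates into $O(d)$ layers, with all input copies in one layer and all outputs in the last. Wires may skip layers.

*Placement.* A *cell* is a pair of a site and a slot. Spread the inputs and outputs of player $p$ evenly over the cells of site $p$. Put every other gate in an independent uniform cell.

Let $\Delta=\lceil n^{1/4}\rceil$. A wire travels in five hops. Write the difference of its two sites, taken in $[0,n)$, in base $\Delta$. The first four hops each add one digit, with its place value, to the site. The fifth hop shifts the slot. Each site thus has $\Delta$ links for each of the first four hops, and $\ell$ links for the fifth.

Consider the wires entering a layer with $W$ gates. Those with two random ends split into $O(1)$ matchings, and routes within a matching are independent. The cell at which a hop starts is uniform and independent of the differences in site and slot. A given digit has probability at most $\Delta^3/n\le16/\Delta$, and a given shift has probability $1/\ell$. So the expected number of wires using a given link in a given slot is $O(W/(n\ell\Delta))$ for the first four hops and $O(W/(n\ell^2))$ for the fifth.

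Wires with a fixed end have independent uniform differences, and each cell is the fixed end of $O(m/(n\ell)+1)$ of them. For a given hop, link, slot and pair of differences, only one cell can be the fixed end. The same bounds therefore hold for these wires with $W=m+n\ell$.

By Chernoff bounds, there is a placement in which all these numbers are at most a constant times their bound plus $O(\kappa)$. We may also require that each cell contains $O(W/(n\ell)+\kappa)$ gates of each layer. Fix such a placement as part of the algorithm.

*Evaluation.* All masks and triples are prepared in parallel. A site begins once it knows whether its player belongs to $S$. We maintain that the value of a gate in cell $(g,h)$ is the secret in slot $h$ of some sharing in $\mathcal C_g$. Constants are constant polynomials, and random gates use fresh sharings.

Let $E_1,\dots,E_\ell$ be the Lagrange polynomials for $e_1,\dots,e_\ell$. For any sharings $F_1,\dots,F_\ell$ in one committee, $\sum_hE_hF_h$ is a wide sharing whose secret in slot $h$ is that of $F_h$. So the seats can locally *gather* one value per slot, with zeros in unused slots.

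For each layer and hop, the seats gather the values that use each link and transfer them by Lemma 4. After five hops, they gather the left and right operands of gates of the same type, reduce the degree, and add or multiply. Outputs are gathered and reduced in the same way. Their shares are sent to the recipient, who decodes.

*Cost.* In a layer of $W$ gates, a site handles $O(W/(n\ell)+\kappa(\Delta+\ell))$ sharings in $O(\Delta+\ell)$ batches. Over all layers, a seat sends $O(m/(n\ell))+\Lambda d\Delta$ elements. A player holds $N$ seats, and $N/(n\ell)=O(1/s)$. Committing inputs and receiving outputs fit within the same bound. The computation bound follows in the same way, and each layer takes $O(1)$ time.

*Security.* The simulator runs the algorithm with zero inputs for the good players. It extracts the accepted bad inputs by Lemma 3, and submits them with the set $S$ chosen in the simulation.

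By Lemmas 3–5, everything before the evaluation is independent of the good inputs. During the evaluation, the simulator can compute the bad shares of every sharing. Every opened polynomial is uniform given its bad shares, whatever the inputs and the values of random gates. Finally, a sharing sent to a bad recipient is determined by its bad shares and that recipient's outputs. The simulator gets these outputs from the trusted party and sends the corresponding shares. Good recipients decode the correct outputs. ∎

*Proof of Theorem 2.* Here $\mathbb K=\mathbb F$. Attach a binary tree of copy gates that addresses the output to every player. Then apply Theorem 4 and Lemma 6. ∎

### 5.6 Evaluating an Arbitrary Circuit

We now remove the dependence of the communication on $d$, using the authenticated shares of [31,6].

Seat $j$ of $Q_g$ has a secret uniform key $\alpha_{g,j}$. Write $[x]_g$ for a Shamir sharing $(x_i)$ of $x$ in $Q_g$, of degree $\kappa$, with the following additions. For all seats $i,j$, seat $j$ holds an offset $o_{ij}$, and seat $i$ holds the tag $\alpha_{g,j}x_i+o_{ij}$. In a newly generated sharing, the offsets are independent and uniform.

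Linear combinations are computed locally. To add a public $z$, add $z$ to every share and subtract $\alpha_{g,j}z$ from $o_{ij}$.

To open $[x]_g$, every seat sends every other seat its share and the matching tag. A seat interpolates from the first $\kappa+1$ shares that verify. The $\kappa+1$ good seats suffice for this. The offsets hide the good seats' keys, so a forgery has negligible probability.

*Proof of Theorem 1.* Assign the gates of the circuit for $f$ to sites, $O(m/n)$ per site, with the inputs of $p$ at site $p$. The *preprocessing circuit* takes the players' inputs and delivers the following to the quorum seats:

- the keys $\alpha_{g,j}$;
- $[x]_p$ for each input $x$ of player $p$;
- a random triple $([a]_g,[b]_g,[ab]_g)$ for each multiplication gate at site $g$;
- a random pair $([r]_g,[r]_{g'})$ for each wire from site $g$ to site $g'$.

With trees of copy gates to bound the fan-out, this circuit has $\tilde O(m)$ gates and depth $\tilde O(1)$. Each player receives $\tilde O(m/n)$ outputs. After padding, Lemma 6 evaluates it with $\tilde O(m/s)+\Lambda n^{1/4}$ elements per player, in time $\Lambda$.

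The quorums then evaluate $f$. Additions are local. A multiplication of $x$ and $y$ opens $x-a$ and $y-b$ and applies Beaver's formula. To move $x$ along a wire, $Q_g$ opens $x-r$ and sends it to $Q_{g'}$. The seats of $Q_{g'}$ wait for $\kappa+1$ equal copies and add that value to $[r]_{g'}$. The output is opened and sent down a binary tree of quorums by the same majority rule, and $Q_p$ sends it to $p$. This stage costs $\tilde O(m/n)$ per player and takes time $O(d+\log n)$.

For security, replace the preprocessing by its ideal functionality. The data of the bad seats are then independent of the inputs. Each opened polynomial except the last is masked by an unused random sharing, so it is uniform given its $\kappa$ bad shares. The last one is determined by its bad shares and the value of $f$. Tags sent to bad seats are determined by the shares and those seats' keys and offsets. So the simulator can produce the adversary's whole view from the value of $f$.

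Finally, add the cost of Theorem 4 and use $\Lambda n^{1/4}\le\sqrt n+\Lambda^2$. Every $\Lambda$ is $\tilde O(\epsilon^{-c})$ for one absolute constant $c$, which gives the three bounds. ∎

## 6 A Lower Bound

Delaying $t$ players leaves $2t+s$ players, who must finish alone and still keep privacy against any $t$ of them. We split them into sets $A$, $C$ and $Z$ of sizes $t$, $t$ and $s$. As in [15], we show that the traffic of the small set $Z$ must carry a constant fraction of the information in the input of $A$.

*Proof of Theorem 3.* Messages are nonempty strings over $\mathbb F$, and players act when they start and when they receive a message. Let
$$q=|\mathbb F|,\qquad \delta=10^{-3},\qquad \nu=\lfloor n/8\rfloor,\qquad L=\nu\lceil m/n\rceil=\Theta(m).$$
Fix disjoint sets of players $A_0$, $C_0$ and $B$, of sizes $\nu$, $\nu$ and $t$. The set $U$ of remaining players has size $s+2(t-\nu)\ge5n/12$.

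The coordinates of $x\in\mathbb F^L$ are divided evenly among $A_0$, and those of $y\in\mathbb F^L$ among $C_0$. Each player $i$ also holds $w_i\in\mathbb F$. Let
$$f=\langle x,y\rangle+\sum_iw_i .$$

The *run* is the following initial part of an execution. Nothing is delivered to or from $B$. The other players follow the algorithm in lock-step rounds, with a fixed delivery order, until no message among them is pending. This takes at most $n\beta$ rounds. Fix a player $p^*\in C_0$.

**Step 1: the run computes the inner product.** The players in $B$ might be bad and silent. So $p^*$ produces an output during the run with probability at least $1-\delta$.

Now suppose that nobody is bad and $B$ is merely slow. The simulator knows nothing about the inputs when it chooses $S$, so the distribution of $S$ does not depend on them. On the all-zero input, $p^*$ outputs $0$ during the run with probability at least $1-2\delta$. Making the $w_i$ uniform for $i\in B$ does not affect the run. The ideal output is then still $0$ with probability at least $1-3\delta$. But it is uniform whenever $S$ meets $B$, so $S$ meets $B$ with probability at most $6\delta$.

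If $S$ misses $B$, it is the complement of $B$. Hence, on every input, $p^*$ outputs $\langle x,y\rangle+\sum_{i\notin B}w_i$ during the run with probability at least $1-8\delta$.

From now on, $w_i$ is uniform for $i\in C_0$ and is $0$ otherwise.

**Step 2: a set with little traffic.** Take $x$ uniform and $y=0$. In expectation, a random $s$-subset of $U$ sends or receives at most $2n\beta s/|U|\le5s\beta$ elements during the run. Fix a subset $Z$ that meets this bound. With probability at least $0.9$, its traffic is at most $50s\beta$ elements.

Describe each element by its value, sender, recipient and round, and by whether it ends a message. Traffic of this size has at most
$$T=(3qn^3\beta)^{50s\beta}$$
descriptions. Divide $U\setminus Z$ so as to extend $A_0$ and $C_0$ to disjoint sets $A$ and $C$ of size $t$.

**Step 3: the messages of $A$ nearly determine $x$.** Let $\Pi(x,y)$ be the transcript of the run between $A$ and $C\cup Z$, including round numbers.

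Let $A$ be bad but follow the algorithm. If the simulator's set $S$ meets $C_0$, the ideal output is uniform. If not, the output does not involve $y$. The simulated view is therefore independent of $y$. So for all $x$ and $y$, the transcripts $\Pi(x,y)$ and $\Pi(x,0)$ are within distance $2\delta$.

Let $\mathbf e_j$ be the $j$th unit vector. We define a predictor for $x_j$ from a transcript $\pi$. Sample the coins and the values $w_i$ of $C\cup Z$, conditioned on these players behaving as in $\pi$ on input $y=\mathbf e_j$. Return the resulting output of $p^*$ minus $\sum_{i\in C_0}w_i$. Return $0$ if this is undefined.

A transcript imposes separate conditions on the randomness of its two sides. So on $\pi=\Pi(x,\mathbf e_j)$, the predictor samples from the true conditional distribution, without knowing $x$. By Step 1, it returns $x_j$ with probability at least $1-8\delta$. On $\Pi(x,0)$, it therefore does so with probability at least $1-10\delta=0.99$.

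Take $x$ uniform and $y=0$ again. By averaging, fix the coins of all $L$ predictors so that the expected number of errors is at most $L/100$. With probability at least $0.9$, the predicted vector is then within Hamming distance $L/10$ of $x$.

**Step 4: privacy against $C$.** The view of $C$ and the traffic of $Z$ together determine $\Pi$. Trying all $T$ descriptions gives a list of at most $T$ vectors that depends only on the view of $C$. By Steps 2 and 3, with probability at least $0.8$, some vector in the list is within distance $L/10$ of $x$.

Let $C$ be bad but follow the algorithm. The same event has probability at least $0.79$ for the simulated view. That view is a function of one element of $\mathbb F$ and of randomness independent of $x$. A Hamming ball of radius $L/10$ has at most $2^{0.47L}q^{0.1L}\le q^{0.57L}$ points. Hence
$$0.79\le q\,T\,q^{-0.43L},$$
and so
$$50s\beta\log(3qn^3\beta)\ge(0.43L-2)\log q .$$
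If $\beta\ge m$, there is nothing to prove. Otherwise $\log(3qn^3\beta)=O(\log(mq))$, and the theorem follows. ∎

## 7 Some Remarks

The placement in Lemma 6 depends only on the circuit, $n$ and $t$. It can be found in randomized polynomial time and need not be secret. Each player's part of it belongs to that player's program, and we do not charge for compiling it.

The lower bound uses only delays, silent players, and bad players who follow the algorithm. So the factor $n/(n-3t)$ is forced by privacy and asynchrony together. Theorems 1 and 2 show that arbitrary Byzantine behavior does not increase it further, up to the stated factors.

The function in Theorem 3 has $\Theta(m)$ inputs. We claim no lower bound that grows with $m$ when each player has a bounded number of inputs and $m$ is much larger than $n$.

## 8 Conclusion

We have given an asynchronous MPC algorithm for every $t<n/3$, in which each player sends $\tilde O(m/(n-3t)+\sqrt n+\epsilon^{-c})$ field elements. We have also shown that the first term is optimal up to logarithmic factors.

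The main open problem is the last term. It is dominated by $\sqrt n$ when $n-3t\ge n^{1-1/(2c)}$, and by the first term when the circuit is large. We have not tried to minimize $c$, which depends on the exponent of HW-MPC. Is $\tilde O(m/(n-3t)+\sqrt n)$ achievable for all $m$ and $t$? Can the computation be reduced to match the communication when $\epsilon$ is small?
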